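\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hc{\mathcal{C}}
\def\hd{\mathcal{D}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hx{\mathcal{X}}
\DeclareMathOperator{\tw}{tw}

\begin{document}
\title{\bf\Large On the treewidth of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(n,k,t)$ be the graph on the $k$-subsets of an $n$-set in which two sets are adjacent if they share fewer than $t$ elements. Harvey and Wood proved that the Kneser graph $K(n,k,1)$ has treewidth $\binom{n-1}{k}-1$ for $n\geq 4k^2-4k+3$, and conjectured that $n\geq 3k$ is sufficient. We disprove this conjecture for every $k\geq 3$, and we prove the formula for all $n\geq 6k$. For $t$ larger than an absolute constant and all $k>t$ we obtain the best possible range: $K(n,k,t)$ has treewidth $\binom{n}{k}-\binom{n-t}{k-t}-1$ if and only if $n\geq (t+1)(k-t+1)$.
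\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, $[a,b]=\{a,\ldots,b\}$, and let $\binom{[n]}{k}$ consist of the $k$-subsets of $[n]$. Throughout the paper $k>t\geq 1$ and $n>2k-t$. Two families $\ha,\hb$ are {\it cross $t$-intersecting} if $|A\cap B|\geq t$ whenever $A\in\ha$, $B\in\hb$. If this holds with $\hb=\ha$, then $\ha$ is {\it $t$-intersecting}. We omit $t$ when it equals 1.

The {\it generalized Kneser graph} $K(n,k,t)$ has vertex set $\binom{[n]}{k}$, and $A,B$ are adjacent if $|A\cap B|<t$. The {\it Kneser graph} is $K(n,k)=K(n,k,1)$. Independent sets are $t$-intersecting families, and we denote the independence number by $\alpha(n,k,t)$.

\vspace{6pt}
{\noindent\bf Exact Erd\H{o}s--Ko--Rado Theorem (\cite{ekr}, \cite{F78}, \cite{W84}).} If $n\geq (t+1)(k-t+1)$, then $\alpha(n,k,t)=\binom{n-t}{k-t}$. For smaller $n$ one has $\alpha(n,k,t)>\binom{n-t}{k-t}$.

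\begin{defn}
A {\it tree decomposition} of a graph $G$ assigns a {\it bag} $X_\sigma\subset V(G)$ to each node $\sigma$ of a tree, so that every edge of $G$ lies in some bag and, for every vertex, the nodes whose bags contain it form a non-empty subtree. The {\it treewidth} $\tw(G)$ is the minimum of $\max_\sigma|X_\sigma|-1$ over all tree decompositions.
\end{defn}

Taking the complement of a largest independent set as a central bag, one gets (see Section 2)
\begin{align}\label{upper}
\tw(K(n,k,t))\leq \binom{n}{k}-\alpha(n,k,t)-1.
\end{align}
Thus, whenever it is true, the formula
\begin{align}\label{formula}
\tw(K(n,k,t))=\binom{n}{k}-\binom{n-t}{k-t}-1
\end{align}
strengthens the Erd\H{o}s--Ko--Rado Theorem. The first result of this kind dates from 2014.

\begin{thm}[Harvey and Wood \cite{HW}]\label{thm-hw}
If $k\geq 3$ and $n\geq 4k^2-4k+3$, or if $k=2$ and $n\geq 6$, then $\tw(K(n,k))=\binom{n-1}{k}-1$.
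\end{thm}

\begin{conj}[\cite{HW}]\label{conj-hw}
The same holds for all $k\geq 2$ and $n\geq 3k$.
\end{conj}

For $t\geq 2$, Liu, Cao and Lu \cite{LCL} proved \eqref{formula} when $n$ is large in terms of $k$ and $t$. Metsch \cite{M} lowered their bound on $n$ considerably. He also showed that if $k-t$ is fixed and $k$ is large in terms of $k-t$, then \eqref{formula} holds exactly for $n\geq(t+1)(k-t+1)$. As far as we know, a bound linear in $k$ was not available for any fixed $t$.

We begin by showing that Conjecture \ref{conj-hw} is false for every $k\geq3$.

\begin{thm}\label{main-1}
We have $\tw(K(n,k))<\binom{n-1}{k}-1$ in the following cases:
\begin{itemize}
\item[(i)] $k\geq 3$ and $n\leq 3k$;
\item[(ii)] $k$ is sufficiently large and $n\leq 3.8k$.
\end{itemize}
\end{thm}

The conjecture becomes true if the constant is doubled.

\begin{thm}\label{main-2}
Let $k\geq 2$ and $n\geq 6k$. Then
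\[
\tw(K(n,k))=\binom{n-1}{k}-1.
\]
\end{thm}

Our last theorem treats all values of $t$.

\begin{thm}\label{main-3}
There is an absolute constant $C$ such that \eqref{formula} holds whenever
\[
n\geq \max\{t+1,C\}\cdot(k-t+1).
\]
\end{thm}

By \eqref{upper}, the formula fails for $n<(t+1)(k-t+1)$. Hence the range in Theorem \ref{main-3} is always optimal up to an absolute constant factor, and for large $t$ it is exact.

\begin{cor}
For all $k>t\geq C$, \eqref{formula} holds if and only if $n\geq (t+1)(k-t+1)$.
\end{cor}

The starting point of our proofs is the idea by which Frankl and Wang \cite{FW}, following Daykin \cite{daykin}, bounded the second largest degree of an intersecting family. One splits the sets according to their traces on two vertices and applies the Kruskal--Katona Theorem to the pieces with disjoint traces. We use this on the two sides of a separation of the Kneser graph to find a vertex of $[n]$ lying in most of their members (Section 4), and we extend it to traces on larger sets in Section 5. The other main ingredient is an inequality for the number of common neighbors of two families (Section 3).

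Balanced separators, which go back to Robertson and Seymour \cite{RS}, were applied to this problem in \cite{HW}. Proving stability by undoing shifts one at a time is also a known device, see e.g.\ Ellis, Keller and Lifshitz \cite{EKL}. Disjoint cross-intersecting families were studied by Huang \cite{H} and by Frankl and Kupavskii \cite{FK}.

\section{Preliminaries and the proof of Theorem \ref{main-1}}

The {\it density} of $\hf\subset\binom{[N]}{b}$ is $|\hf|/\binom{N}{b}$. We write $\hf(u)$ for the family of the sets $F\setminus\{u\}$ with $u\in F\in\hf$, and $\hf(\bar u)$ for the members avoiding $u$. Both are regarded as families on $[N]\setminus\{u\}$. Symbols such as $\hf(u,\bar v)$ are defined by iteration.

For $i\neq j$, the {\it shift} $S_{ij}$ replaces $F\in\hf$ by $(F\setminus\{j\})\cup\{i\}$, provided that $j\in F$, $i\notin F$ and the new set is not already in $\hf$. A family is {\it left-shifted} if it is fixed by all $S_{ij}$ with $i<j$, and {\it right-shifted} if it is fixed by all $S_{ij}$ with $i>j$. We need the following standard facts (cf.\ \cite{F87}). A shift applied to two families preserves their sizes and the cross $t$-intersecting property, and finitely many such steps make both families left-shifted. Also, $\partial S_{ij}(\hf)\subset S_{ij}(\partial\hf)$, where $\partial$ denotes the shadow at any lower level.

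Define the {\it height} of a set by $\lambda(A)=\max_{\ell\geq 0}\,(2|A\cap[\ell]|-\ell)$.

\begin{lem}[\cite{F78}, \cite{F87}]\label{lem-walk}
(i) If $\ha\subset\binom{[N]}{a}$ and $\hb\subset\binom{[N]}{b}$ are left-shifted and cross $t$-intersecting, then for all $A\in\ha$, $B\in\hb$ there is an $\ell$ with $|A\cap[\ell]|+|B\cap[\ell]|\geq\ell+t$. In particular, $\lambda(A)+\lambda(B)\geq 2t$.

(ii) If $h\geq\max\{0,2b-N\}$, then exactly $\binom{N}{b-h}$ members of $\binom{[N]}{b}$ have height at least $h$.
\end{lem}

Next we prove a version of the separator lemma that keeps the separator close to a given bag. Call a tree decomposition {\it gradual} if $|X_\sigma\triangle X_\tau|\leq 1$ for adjacent nodes $\sigma,\tau$. Any decomposition can be made gradual without increasing the largest bag size: subdivide each edge $\sigma\tau$ and pass from $X_\sigma$ through $X_\sigma\cap X_\tau$ to $X_\tau$. Put $U_\sigma=V(G)\setminus X_\sigma$.

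\begin{lem}\label{lem-sep}
Fix a gradual tree decomposition of $G$, a node $\sigma_0$ and a set $W\subset V(G)$. Then there is a node $\sigma$ with
\[
|U_\sigma\cap W|\leq 2|U_{\sigma_0}\cap W|
\]
such that $U_\sigma$ splits into two parts with no edge between them, each containing at least one third of $U_\sigma\cap W$.
\end{lem}

\begin{proof}
Set $w(Z)=|Z\cap W|$. For adjacent nodes $\sigma,\tau$ let $V_{\sigma\tau}$ consist of the vertices that occur only in bags on the $\tau$-side of the edge $\sigma\tau$. For fixed $\sigma$ these sets partition $U_\sigma$, and no edge of $G$ joins two of them. Write $\sigma\to\tau$ if $w(V_{\sigma\tau})>\frac12w(U_\sigma)$. Since $U_\sigma\setminus V_{\sigma\tau}=V_{\tau\sigma}\setminus(X_\sigma\setminus X_\tau)$, this implies
\[
w(V_{\sigma\tau})\geq w(V_{\tau\sigma})-|X_\sigma\setminus X_\tau|+1.
\]
Thus $\sigma\to\tau$ and $\tau\to\sigma$ together would give $|X_\sigma\triangle X_\tau|\geq 2$.

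Consequently a walk from $\sigma_0$ along the arrows never turns back, and it stops at a node $\sigma$ with $w(V_{\sigma\tau})\leq\frac12 w(U_\sigma)$ for all neighbors $\tau$. Collect the sets $V_{\sigma\tau}$ in decreasing order of weight until the weight reaches $\frac13w(U_\sigma)$. It is then at most $\frac23w(U_\sigma)$, which gives the two parts. Finally, if $\sigma\ne\sigma_0$ and the last step is $\tau\to\sigma$, then $V_{\tau\sigma}\subset U_{\sigma_0}$ and
$w(U_\sigma)\leq w(U_\tau)+1\leq 2w(V_{\tau\sigma})\leq 2w(U_{\sigma_0})$.
\end{proof}

By the {\it leaf of a vertex} $A$ we mean a bag consisting of $A$ and its neighbors.

\begin{proof}[Proof of \eqref{upper}]
Let $\hf$ be a largest $t$-intersecting family. Take the bag $\binom{[n]}{k}\setminus\hf$ and attach to it the leaves of all $A\in\hf$. Since $\emptyset\ne\hf\neq\binom{[n]}{k}$, there are $A\in\hf$ and $B\notin\hf$ with $|A\cap B|=k-1\geq t$. So this $A$ has fewer than $\binom nk-|\hf|$ neighbors. As the graph is regular, no leaf is larger than the central bag.
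\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
We need a tree decomposition in which every bag misses more than $\binom{n-1}{k-1}$ sets. Leaves have this property, because $\binom{n-k}{k}+1<\binom{n-1}{k}$. For $P\subset[4]$ let $\hf_P$ be the family of $k$-sets $F$ with $F\cap[4]=P$. Our central bag is
\[
\hx=\left\{F\in\binom{[n]}{k}\colon |F\cap[4]|\leq 1\right\}.
\]
Attach to it the leaves of all sets with at least three elements in $[4]$. We add one more branch for each of the three partitions $[4]=P\cup Q$ into pairs, where $1\in P$. Note that all neighbors of members of $\hf_P\cup\hf_Q$ lie in $\hx\cup\hf_P\cup\hf_Q$.

(i) The branch consists of the bag $\hx\cup\hf_P$, with the leaves of all members of $\hf_Q$ attached to it. The number of sets missed by this bag is
\[
5\binom{n-4}{k-2}+4\binom{n-4}{k-3}+\binom{n-4}{k-4}.
\]
Subtracting $\binom{n-1}{k-1}$ leaves $2\binom{n-4}{k-2}-\binom{n-4}{k-1}+\binom{n-4}{k-3}$, which is positive for $n\leq 3k$ and $k\geq3$.

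(ii) By (i) we may assume that $p=k/n$ lies in $[0.26,\frac13]$. Put $q=1-p$. For $0\leq j\leq 3$ let $\hc_j$ consist of the members of $\hf_P$ disjoint from $[5,4+j]$, and let $\hd_j$ consist of the members of $\hx$ that meet $Q$ and contain $[5,4+j]$. Now the branch is the path
\[
\hx\cup\hc_3,\quad (\hx\setminus\hd_3)\cup\hc_2,\quad (\hx\setminus\hd_2)\cup\hc_1,\quad (\hx\setminus\hd_1)\cup\hc_0,
\]
with the leaves of all members of $\hf_Q$ attached to its last bag. This gives a tree decomposition, since the neighbors of a member of $\hd_j$ in $\hf_P\cup\hf_Q$ all belong to $\hc_j$.

As $k\to\infty$, the four bags miss families of density $(6-c)p^2q^2+4p^3q+p^4+o(1)$, uniformly in $p$, where $c$ is respectively
\[
q^3,\qquad q^2-2qp^2,\qquad q-2qp,\qquad 1-2q.
\]
In our range all four values are below $0.45$. The function $5.55pq^2+4p^2q+p^3$ is increasing on $[0,\frac13]$ and exceeds $1.007$ at $p=0.26$. Hence for large $k$ each bag misses more than $p\binom nk=\binom{n-1}{k-1}$ sets.
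\end{proof}

For example, (i) gives $\tw(K(9,3))\leq 54$, while the conjectured value is $55$.

\section{Common neighbors of two families}

Let $a\geq 0$, $1\leq b<N$ and $a+b\leq N$. For $\hb\subset\binom{[N]}{b}$ define
\[
\Gamma(\hb)=\left\{A\in\binom{[N]}{a}\colon A\cap B=\emptyset\mbox{ for some }B\in\hb\right\},\qquad
\theta(N,a,b)=\frac{\ln(1-a/N)}{\ln(b/N)}.
\]
We use the Kruskal--Katona Theorem in the form due to Lov\'asz.

\vspace{6pt}
{\noindent\bf Kruskal--Katona Theorem (\cite{Kruskal}, \cite{Katona}, \cite{L}).} Let $c\geq a\geq1$ be integers and let $x\geq c$ be real. The members of a family of $\binom{x}{c}$ sets of size $c$ contain at least $\binom{x}{a}$ distinct $a$-sets.

\begin{lem}\label{lem-kk}
Let $0<\gamma\leq 1$. If $\hb$ has density at least $\gamma b/N$, then $\Gamma(\hb)$ has density at least $(1-\frac aN)\gamma^{\theta(N,a,b)}$.
\end{lem}

\begin{proof}
The case $a=0$ is trivial. Otherwise write $\gamma=(b/N)^{h-1}$ with $h\geq1$, so that the claimed bound is $(1-a/N)^h$. Let $c=N-b$ and $|\hb|=\binom{N-u}{c}$, where $0\leq u\leq b$ is real. The density of $\hb$ is $\prod_{0\le i<c}(1-\frac{u}{N-i})$. By the Kruskal--Katona Theorem for the complements, the density of $\Gamma(\hb)$ is at least $\prod_{0\le i<a}(1-\frac{u}{N-i})$. For $u\leq 1$ this is at least $1-a/N$ and we are done.

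For $u>1$ define $h_i$ by $1-\frac{u}{N-i}=(1-\frac1{N-i})^{h_i}$. The function $\ln(1-ux)/\ln(1-x)$ is increasing on $(0,1/u)$, being a quotient of two power series whose coefficients have increasing ratios $u^j$. Hence $h_0\leq h_1\leq\ldots\le h_{c-1}$. Give $h_i$ the weight $-\ln(1-\frac1{N-i})$. The hypothesis says that the weighted mean of $h_0,\ldots,h_{c-1}$ is at most $h$. Then so is the weighted mean of $h_0,\ldots,h_{a-1}$, which gives the assertion.
\end{proof}

The two events in the next statement may be negatively correlated. We make up for this by evaluating the second one on a smaller ground set.

\begin{prop}\label{prop-common}
Let $N\geq a+2b$, $N>2b$ and $0<\gamma\leq1$. Suppose that $\hb_1,\hb_2\subset\binom{[N]}{b}$ both have density at least $\gamma b/(N-b)$. Then $\Gamma(\hb_1)\cap\Gamma(\hb_2)$ has density at least
\[
\left(1-\frac aN\right)\left(1-\frac{a}{N-b}\right)\gamma^{\theta(N,a,b)+\theta(N-b,a,b)}.
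\]
\end{prop}

\begin{proof}
We shift the families in opposite directions. For $i<j$ replace $\hb_1,\hb_2$ by $S_{ij}(\hb_1),S_{ji}(\hb_2)$. Passing to complements in the inclusion for shadows, we get
\[
\Gamma(S_{ij}(\hb_1))\cap\Gamma(S_{ji}(\hb_2))\subset S_{ji}(\Gamma(\hb_1))\cap S_{ij}(\Gamma(\hb_2)).
\]
On each pair of sets exchanged by the transposition $(ij)$, opposite shifts make the overlap of two families as small as their sizes on that pair allow. So the right hand side has at most $|\Gamma(\hb_1)\cap\Gamma(\hb_2)|$ members. Every step that changes a family decreases $\sum_{B\in\hb_1}\sum_{x\in B}x-\sum_{B\in\hb_2}\sum_{x\in B}x$. Therefore we may assume that $\hb_1$ is left-shifted and $\hb_2$ is right-shifted.

Observe that
\begin{itemize}
\item[$(*)$] the proportion of $c$-subsets of $[\ell,N]$ belonging to a given right-shifted family is non-decreasing in $\ell$, for $\ell\leq N-c+1$.
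\end{itemize}
Indeed, take a uniformly random $c$-subset of $[\ell,N]$ and, if it contains $\ell$, exchange $\ell$ for a random element of $[\ell,N]$ outside the set. The result is a uniform $c$-subset of $[\ell+1,N]$, and members of the family are mapped to members.

Let $A$ be a uniformly random $a$-subset of $[N]$. Let $B$ consist of the $b$ smallest elements outside $A$, and let $\ell=\max B\geq b$. As $\hb_1$ is left-shifted, $A\in\Gamma(\hb_1)$ if and only if $B\in\hb_1$. By Lemma \ref{lem-kk} this has probability at least $(1-\frac aN)\gamma^{\theta(N,a,b)}$.

Given $B$, the set $[\ell+1,N]\setminus A$ is a uniform $(N-a-b)$-subset of $[\ell+1,N]$. The $(N-a-b)$-sets containing a member of $\hb_2$ form a right-shifted family. By $(*)$, the conditional probability of $A\in\Gamma(\hb_2)$ is at least the probability that a random $a$-subset of $[b+1,N]$ is disjoint from some member of $\hb_2'=\hb_2\cap\binom{[b+1,N]}{b}$. By $(*)$ again, $\hb_2'$ has density at least $\gamma b/(N-b)$ on $[b+1,N]$. Applying Lemma \ref{lem-kk} on this ground set and multiplying the two bounds, we obtain the proposition.
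\end{proof}

\section{Sharpening the Harvey--Wood Theorem}

In this section $k\geq 2$, $n\geq 6k$ and
\[
s=\binom{n-1}{k-1},\qquad q=\frac{n-k}{n-1}\geq\frac56,\qquad L=\frac{\ln 6}{\ln(6/5)}>9.8.
\]
Note that $(5/6)^L=1/6$. Adding the same positive number to the numerator and the denominator of a fraction in $(0,1)$ increases it. Hence
\begin{align}\label{theta1}
\theta(n-1,k-1,k)=\frac{\ln\frac{n-1}{n-k}}{\ln\frac{n-1}{k}}\leq\frac{\ln\frac{n}{n-k}}{\ln\frac nk}\leq\frac1L<0.11.
\end{align}
With $n-k$ in place of $n$, the same argument gives
\begin{align}\label{theta2}
\theta(n-k-1,k-1,k)\leq\frac{\ln(5/4)}{\ln5}<0.14.
\end{align}

Part (ii) of the next lemma is a quantitative two-family form of the argument of Frankl and Wang \cite{FW} for the second largest degree.

\begin{lem}\label{lem-deg}
Let $\ha,\hb\subset\binom{[n]}{k}$ be cross-intersecting and let $u,v\in[n]$ be distinct.
\begin{itemize}
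\item[(i)] If $|\ha(v)|\geq(1-z)s$ with $0\le z<\frac56$, then $|\hb(\bar v)|\leq 5z^Ls$.
\item[(ii)] If $|\ha|-|\ha(\bar u,\bar v)|\geq(1-z)s$ with $0\le z<\frac59$, and $|\ha(u)|\geq|\ha(v)|$, then $|\hb(\bar u,v)|\leq(\frac12+\frac35z)^Ls$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $m=\min\{|\hb(\bar v)|/s,\frac56\}$ and assume $m>0$. The density of $\hb(\bar v)$ is at least $\frac{mk}{n-k}=\frac mq\cdot\frac{k}{n-1}$. No member of $\ha(v)$ lies in $\Gamma(\hb(\bar v))$. By Lemma \ref{lem-kk} and \eqref{theta1},
\[
z\geq q\left(\frac mq\right)^{1/L}\geq\frac56\left(\frac{6m}{5}\right)^{1/L}=\left(\frac m5\right)^{1/L}.
\]
Thus $m\leq 5z^L<\frac56$ and (i) follows.

(ii) We have $|\ha(u,v)|\leq\binom{n-2}{k-2}=(1-q)s$ and $|\ha(u,\bar v)|\geq|\ha(\bar u,v)|$. Hence $|\ha(u,\bar v)|\geq\frac12(q-z)s$. Since $\binom{n-2}{k-1}=qs$, the density of $\ha(u,\bar v)$ is at least $1-w$, where $w=\frac12+\frac35z<\frac56$. The families $\ha(u,\bar v)$ and $\hb(\bar u,v)$ are cross-intersecting. Let $\beta>0$ be the density of the latter and put $p=\frac{k-1}{n-2}\leq\frac16$. If $\beta\geq p$, then Lemma \ref{lem-kk} gives $w\geq1-p$, a contradiction. So we can apply it with $\gamma=\beta/p$, and we get $w\geq\beta^{\ln(1-p)/\ln p}\geq\beta^{1/L}$.
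\end{proof}

\begin{prop}\label{prop-center}
Let $\ha,\hb\subset\binom{[n]}{k}$ be cross-intersecting with $|\ha|\geq|\hb|\geq s/3$ and $|\ha|+|\hb|\geq s$. Then there is a $v\in[n]$ with
\[
|\ha(\bar v)|+|\hb(\bar v)|\leq 0.12s.
\]
\end{prop}

\begin{proof}
Let $y=\min\{|\hb|/s,\frac12\}$. Then $\frac13\leq y\leq\frac12$, $|\hb|\geq ys$ and $|\ha|\geq(1-y)s$. Call $v$ a {\it center} of the pair if
\[
|\hb(\bar v)|\leq\left(\frac y2-\frac1{12}\right)s.
\]

\begin{claim}\label{claim}
If $v$ is a center, then $|\hb(\bar v)|\leq0.007s$ and $|\ha(\bar v)|\leq5(1.007-y)^Ls\leq 0.11s$.
\end{claim}

\begin{proof}
Define $z(y,m)=y+5(1-y+m)^L$. Suppose that $|\hb(\bar v)|\leq ms$ with $m\leq\frac y2-\frac1{12}$. Then $|\hb(v)|\geq(y-m)s\geq s/4$. Applying Lemma \ref{lem-deg} (i) twice, first with the families interchanged, we get
\begin{align}\label{iterate}
|\ha(\bar v)|\leq5(1-y+m)^Ls,\qquad |\hb(\bar v)|\leq5z(y,m)^Ls,
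\end{align}
the latter provided that $z(y,m)<\frac56$. When $m$ is an affine function of $y$, the function $z(y,m)$ is convex in $y$, so it suffices to bound it at the endpoints. Using $L>9.8$ we find the following upper bounds.
\[
\begin{array}{c|cc|c}
m & z\mbox{ at }y=1/3 & z\mbox{ at }y=1/2 & 5z^L\\ \hline
y/2-1/12 & 0.64 & 0.60 & 0.065\\
0.065 & 0.57 & 0.52 & 0.025\\
0.025 & 0.47 & 0.51 & 0.007\\
0.007 & 0.44 & 0.51 & 0.007
\end{array}
\]
The claim follows by applying \eqref{iterate} along the rows.
\end{proof}

It remains to find a center. First let $\ha$ and $\hb$ be left-shifted. As $\binom{n}{k-2}\leq\frac{nk}{(n-k)^2}s<s/3$, Lemma \ref{lem-walk} shows that some member of $\hb$ has height at most 1, and hence all members of $\ha$ have height at least 1. The same is true of every set containing 1. Therefore $|\ha(\bar1)|\leq\binom{n}{k-1}-s=\binom{n-1}{k-2}\leq s/5$, and Lemma \ref{lem-deg} (i) gives $|\hb(\bar1)|\leq5(y+0.2)^Ls$. The coefficient is convex in $y$. It is below $0.02$ at $y=\frac13$ and below $0.16$ at $y=\frac12$, so 1 is a center.

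Every pair becomes left-shifted after finitely many shifts. Thus it suffices to show that if $S_{ij}(\ha),S_{ij}(\hb)$ have a center $x$, then $\ha,\hb$ have one too. If $x\neq i$, then the shift does not decrease $|\hb(\bar x)|$, and $x$ is a center of $\ha,\hb$.

Let $x=i$. Write $\{i,j\}=\{u,v\}$, where $|\ha(u)|\geq|\ha(v)|$. Sets avoiding both $i$ and $j$ are not affected by the shift. By Claim \ref{claim} for the shifted pair, $|\hb(\bar u,\bar v)|\leq0.007s$ and Lemma \ref{lem-deg} (ii) applies with $z=z(y,0.007)\leq0.51$. Consequently
\[
|\hb(\bar u)|\leq\left(0.007+\left(\frac12+\frac35z\right)^L\right)s.
\]
Again the coefficient is convex in $y$. By the last row of the table it is below $0.08$ at $y=\frac13$ and below $0.13$ at $y=\frac12$. Hence $u$ is a center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
By \eqref{upper} we only need the lower bound. If it fails, then $K(n,k)$ has a gradual tree decomposition with $|U_\sigma|>s$ for every node $\sigma$. Lemma \ref{lem-sep} with $W=\binom{[n]}{k}$ gives a node $\sigma_0$ such that $U_{\sigma_0}$ splits into two cross-intersecting families of size at least $s/3$. By Proposition \ref{prop-center}, there is a $v$ avoided by at most $0.12s$ members of $U_{\sigma_0}$.

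Apply Lemma \ref{lem-sep} again, starting from $\sigma_0$, with $W=\binom{[n]\setminus\{v\}}{k}$. We get a node $\sigma$ with $|U_\sigma\cap W|=ms$, $m\leq0.24$. Since $|U_\sigma|>s$, we have $m>0$ and
\begin{align}\label{few}
\mbox{fewer than $ms$ sets containing $v$ lie in $X_\sigma$.}
\end{align}
Let $\hb_1,\hb_2$ be the intersections of the two parts of $U_\sigma$ with $W$. A set with a neighbor in each of them belongs to neither part, so it lies in $X_\sigma$.

As $n-k\geq10$, both $\hb_1$ and $\hb_2$ have density at least $\frac m3\cdot\frac{k}{n-k}\geq0.3m\cdot\frac{k}{n-k-1}$ in $W$. Apply Proposition \ref{prop-common} with $N=n-1$, $a=k-1$, $b=k$ and $\gamma=0.3m$. By \eqref{theta1} and \eqref{theta2}, the number of sets containing $v$ with a neighbor in both families is at least
\[
\frac{n-k}{n-1}\cdot\frac{n-2k}{n-k-1}\,(0.3m)^{1/4}s\geq\frac23(0.3m)^{1/4}s>ms,
\]
where the last step uses $m^3\leq 0.24^3<0.3\cdot\frac{16}{81}$. This contradicts \eqref{few}.
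\end{proof}

\section{Proof of Theorem \ref{main-3}}

In this section we put
\[
d=k-t,\qquad p=\frac{d+1}{n},\qquad s=\binom{n-t}{d},
\]
and assume that $(t+1)p\leq1$ and that $p$ is smaller than a suitable absolute constant. The notation $o(\cdot)$ refers to $p\to0$ and is uniform in $n,k,t$. Note that $n\geq2/p$, $t<n/2$ and $\frac{d}{n-t}\leq p$. Hence
\begin{align}\label{sizes}
\binom{n-t-i}{d-i}\leq p^is\quad(i\geq0),\qquad s=\binom nk\prod_{i=0}^{t-1}\frac{k-i}{n-i}\geq p^t\binom nk.
\end{align}

For $T\subset[n]$ with $|T|=t+2r$ consider the Frankl family
\[
\he(T)=\left\{F\in\binom{[n]}{k}\colon|F\cap T|\geq t+r\right\}.
\]
It is $t$-intersecting. By the Exact Erd\H{o}s--Ko--Rado Theorem and \eqref{sizes},
\begin{align}\label{frankl}
|\he(T)|\leq s,\qquad|\he(T)|\leq\binom{t+2r}{r}p^rs.
\end{align}
Call $T$ a {\it kernel} of a family $\ha$ if $0\le r\leq5$ and $|\ha\cap\he(T)|\geq s/20$. For a kernel $T$ we write $Y=[n]\setminus T$ and $N=|Y|\geq n/3$. For $R\in\binom Tr$, the {\it class of $R$} consists of the sets $(T\setminus R)\cup A$ with $A\in\binom{Y}{d-r}$. We record two facts about kernels.
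\begin{itemize}
\item[(a)] If $r\geq1$, then $t\geq\frac1{30p}$. Indeed, \eqref{frankl} gives $((t+10)p)^r\geq\frac1{20}$.
\item[(b)] The classes contain all but $o(s)$ members of $\he(T)$. Indeed, by \eqref{sizes} they omit at most $\binom{t+2r}{r-1}p^{r+1}s=O(p^2s)$ members.
\end{itemize}

\begin{lem}\label{lem-kernel}
Let $\ha,\hb\subset\binom{[n]}{k}$ be cross $t$-intersecting and let $T$ be a kernel of $\ha$. Then $|\hb\setminus\he(T)|=o(s)$.
\end{lem}

\begin{proof}
For $J\subset T$ let $\ha_J=\{A\cap Y\colon A\in\ha,\ T\setminus A=J\}$, and define $\hb_J$ in the same way. Call $R\in\binom Tr$ {\it rich} if $\ha_R$ has density at least $\frac1{50}$ in $\binom{Y}{d-r}$. The classes have equal sizes, their union has at most $s$ members, and by (b) at least $s/25$ of these are in $\ha$. So a proportion of at least $\frac1{50}$ of the sets $R$ is rich.

We have to bound the sum of $|\hb_J|$ over all $J$ with $|J|=r+j$, $j\geq1$. Such a family $\hb_J$ is $b$-uniform with $b=d-r+j$. Let $j_0=\lceil p^{-1/3}\rceil$.

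\vspace{3pt}
{\bf Case 1.} $j\leq j_0$.
\vspace{3pt}

There is a rich $R$ disjoint from $J$. This is clear for $r=0$, and for $r\ge1$ the proportion of sets $R$ meeting $J$ is at most $r|J|/t=o(1)$ by (a). Then $|T\setminus(R\cup J)|=t-j<t$, so $\ha_R$ and $\hb_J$ are cross-intersecting.

Let $\beta>0$ be the density of $\hb_J$. We have $(d-r)/N\leq3p$ and $b/N\leq 3(j_0+1)p\leq\sqrt p$, so $\theta(N,d-r,b)\leq8p/\ln(1/p)$. Lemma \ref{lem-kk} with $\gamma=\beta$ gives
\[
\frac{49}{50}\geq(1-3p)\beta^{8p/\ln(1/p)},\quad\mbox{whence}\quad\beta\leq p^{1/(800p)}.
\]
Moreover, $\binom Nb\leq\binom{N}{d+j}\leq p^{-j}s$, and there are at most $(2/p)^{j+5}$ choices for $J$. So this case contributes at most
\[
j_0(2/p)^{j_0+5}p^{-j_0}p^{1/(800p)}s=o(s).
\]

{\bf Case 2.} $j>j_0$.
\vspace{3pt}

Put $i=j-r$ and take any rich $R$. Since $|T\setminus J|=t-i$, the families $\ha_R$ and $\hb_J$ are cross $i$-intersecting. Identify $Y$ with $[N]$ and make them left-shifted. As $|\ha_R|\geq\frac1{50}\binom{N}{d-r}>\binom{N}{d-r-1}$, some member of $\ha_R$ has height 0. By Lemma \ref{lem-walk} all members of $\hb_J$ have height at least $2i$. Since $b=d+i$ and $N\geq2d$, the same lemma yields
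\[
|\hb_J|\leq\binom{N}{d-i}\leq(4p)^is.
\]
The number of choices for $J$ is $\binom{t+2r}{i+2r}\leq(t+2r)^{2r}\binom ti\leq(2/p)^{10}p^{-i}/i!$. So this case contributes at most
\[
(2/p)^{10}\sum_{i>j_0-5}\frac{4^i}{i!}\,s=o(s).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-kernel}
Let $\ha,\hb\subset\binom{[n]}{k}$ be cross $t$-intersecting with $|\ha|,|\hb|\geq s/3$. Then they have a common kernel $T$, and $|(\ha\cup\hb)\setminus\he(T)|=o(s)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-kernel}, a kernel of one family is also a kernel of the other, and then the estimate holds. So we only need one kernel.

First let both families be left-shifted. By Lemma \ref{lem-walk}, in one of them, say $\ha$, all members have height at least $t$. This means that $\ha\subset\bigcup_{r\geq0}\he([t+2r])$. For $r\geq6$,
\[
\binom{t+2r}{r}p^r\leq\left(\frac er+2ep\right)^r\leq2^{-r}.
\]
By \eqref{frankl}, some $\he([t+2r])$ with $r\leq5$ contains at least $\frac16(\frac13-\frac1{32})s>s/20$ members of $\ha$.

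Now suppose that $S_{ij}(\ha)$ and $S_{ij}(\hb)$ have a common kernel $T$. By Lemma \ref{lem-kernel}, at least $s/4$ members of $S_{ij}(\ha)$ lie in $\he(T)$. They come from members of $\ha$ in $\he(T)\cup\he(T')$, where $T'$ is the image of $T$ under the transposition $(ij)$. Hence $T$ or $T'$ is a kernel of $\ha$. The proposition follows by undoing the shifts one by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
By \eqref{upper} we only need the lower bound. Suppose that $K(n,k,t)$ has a gradual tree decomposition with $|U_\sigma|>s$ for all $\sigma$. Lemma \ref{lem-sep} with $W=\binom{[n]}k$ and Proposition \ref{prop-kernel} give a node $\sigma_0$ and a kernel $T$ with $|U_{\sigma_0}\setminus\he(T)|=o(s)$.

Apply Lemma \ref{lem-sep} again, starting from $\sigma_0$, with $W=\binom{[n]}{k}\setminus\he(T)$. We get a node $\sigma$ with $|U_\sigma\cap W|=ms$, $m=o(1)$. Since $|U_\sigma|>s\geq|\he(T)|$, we have $m>0$ and
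\begin{align}\label{few2}
|\he(T)\cap X_\sigma|<ms.
\end{align}
Let $\hb_1,\hb_2$ be the intersections of the two parts of $U_\sigma$ with $W$. Both have size at least $ms/3$, and every set with a neighbor in each of them lies in $X_\sigma$.

For every $B\in W$ fix an $(r+1)$-set $J(B)\subset T\setminus B$. Say that $B$ {\it fits} $R\in\binom Tr$ if $J(B)\cap R=\emptyset$. Each $B$ fits all but a proportion $o(1)$ of the sets $R$; this is trivial for $r=0$ and follows from (a) otherwise. By averaging, at least half of the sets $R$ have the property that both $\hb_1$ and $\hb_2$ contain at least $ms/6$ members fitting $R$. Fix such an $R$.

For $i=1,2$ let $\hd_i$ consist of those $D\in\binom{Y}{d+1}$ for which some $B\in\hb_i$ fitting $R$ satisfies $D\subset B$ or $B\cap Y\subset D$. Choose a uniformly random $k$-set $B$, and then a uniformly random $(d+1)$-subset of $Y$ comparable with $B\cap Y$ under inclusion. By symmetry the latter is uniform in $\binom{Y}{d+1}$. By \eqref{sizes}, the density of $\hd_i$ is therefore at least
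\[
\frac{ms}{6\binom nk}\geq\gamma:=\frac{mp^t}{6}.
\]

Let $D$ and $B$ be as in the definition of $\hd_i$, and let $A\in\binom{Y}{d-r}$ be disjoint from $D$. We claim that $F=(T\setminus R)\cup A$ is adjacent to $B$. If $D\subset B$, then $|F\cap B|\leq k-(d+1)=t-1$. If $B\cap Y\subset D$, then $F\cap B$ is contained in $T\setminus(R\cup J(B))$, which has $t-1$ elements.

Apply Proposition \ref{prop-common} to $\hd_1,\hd_2$ with $a=d-r$ and $b=d+1$. Here $a<b\leq4p(N-b)$, so both exponents $\theta$ are at most $5p/\ln(1/p)$. Using $tp<1$, we see that the proportion of the class of $R$ lying in $X_\sigma$ is at least
\[
\frac12\gamma^{10p/\ln(1/p)}\geq\frac12e^{-10}\sqrt{m/6}.
\]
By (b), the classes together have at least $s/25$ members, and our bound holds for at least half of the classes. Thus $|\he(T)\cap X_\sigma|\geq c\sqrt m\,s$ with an absolute constant $c>0$. As $0<m=o(1)$, this contradicts \eqref{few2}.
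\end{proof}

\section{Concluding remarks}

Let $n_0(k)$ be the least integer such that $\tw(K(n,k))=\binom{n-1}{k}-1$ for all $n\geq n_0(k)$. Theorems \ref{main-1} and \ref{main-2} give $3k<n_0(k)\leq6k$ for all $k\geq3$, and $n_0(k)>3.8k$ for large $k$. We have not determined the exact constant.

\begin{prob}
Does $n_0(k)/k$ converge, and if so, what is its limit?
\end{prob}

We made no attempt to optimize $C$ in Theorem \ref{main-3}. It would be interesting to know the least $t$ from which on \eqref{formula} holds in the whole Erd\H{o}s--Ko--Rado range. Below that range, \eqref{upper} may still be tight.

\begin{conj}
There is an absolute constant $C'$ such that equality holds in \eqref{upper} whenever $n>2k-t$ and $n\geq C'(k-t+1)$.
\end{conj}

\begin{thebibliography}{99}

\bibitem{daykin}
D.E. Daykin, Erd\H{o}s--Ko--Rado from Kruskal--Katona, J. Combin. Theory Ser. A 17 (1974), 254--255.

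\bibitem{EKL}
D. Ellis, N. Keller, N. Lifshitz, Stability for the Complete Intersection Theorem, and the forbidden intersection problem of Erd\H{o}s and S\'os, J. Eur. Math. Soc. 26 (2024), 1611--1654.

\bibitem{ekr}
P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. 12 (1961), 313--320.

\bibitem{F78}
P. Frankl, The Erd\H{o}s--Ko--Rado theorem is true for $n=ckt$, Coll. Math. Soc. J. Bolyai 18 (1978), 365--375.

\bibitem{F87}
P. Frankl, The shifting technique in extremal set theory, Surveys in Combinatorics 123 (1987), 81--110.

\bibitem{FK}
P. Frankl, A. Kupavskii, Sharp results concerning disjoint cross-intersecting families, European J. Combin. 86 (2020), 103089.

\bibitem{FW}
P. Frankl, J. Wang, On the largest degrees in intersecting hypergraphs, arXiv:2511.15508 (2025).

\bibitem{HW}
D.J. Harvey, D.R. Wood, Treewidth of the Kneser graph and the Erd\H{o}s--Ko--Rado theorem, Electron. J. Combin. 21(1) (2014), P1.48.

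\bibitem{H}
H. Huang, Two extremal problems on intersecting families, European J. Combin. 76 (2019), 1--9.

\bibitem{Katona}
G.O.H. Katona, A theorem of finite sets, Theory of Graphs, Proc. Colloq. Tihany 1966, Akad. Kiad\'o, 187--207.

\bibitem{Kruskal}
J.B. Kruskal, The number of simplices in a complex, Mathematical Optimization Techniques (1963), 251--278.

\bibitem{LCL}
K. Liu, M. Cao, M. Lu, Treewidth of the generalized Kneser graphs, Electron. J. Combin. 29(1) (2022).

\bibitem{L}
L. Lov\'asz, Combinatorial Problems and Exercises, North-Holland, 1979, Problem 13.31.

\bibitem{M}
K. Metsch, On the treewidth of generalized Kneser graphs, Australas. J. Combin. 86 (2023).

\bibitem{RS}
N. Robertson, P.D. Seymour, Graph minors II. Algorithmic aspects of tree-width, J. Algorithms 7 (1986), 309--322.

\bibitem{W84}
R.M. Wilson, The exact bound in the Erd\H{o}s--Ko--Rado theorem, Combinatorica 4 (1984), 247--257.

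\end{thebibliography}
\end{document}
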